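\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title[Correlations of Morse-Smale gradient flows]{An elementary analysis of the correlations of Morse-Smale gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

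\begin{abstract}
We give an elementary proof of the theorem of Dang and Rivi\`ere on the full asymptotic expansion of the correlation function of a nonresonant Morse-Smale gradient flow, including the supports and the exact ranks of the coefficients. Each orbit is cut into pieces, one for each critical value. The implicit function theorem shows that the resulting integrals are smooth functions of decaying exponentials of the durations of these pieces, and the expansion follows from Taylor's formula. No anisotropic space, microlocal analysis or spectral theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi^t$ be the gradient flow of a Morse function on a closed oriented manifold $M$ of dimension $n\geq 1$. Every orbit converges to a critical point. What happens to a differential form transported by the flow? Since such a form concentrates on unstable manifolds, the question must be asked weakly, that is, for the correlation function
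$$C_{\psi_1,\psi_2}(t):=\int_M\varphi^{-t*}(\psi_1)\wedge\psi_2 .$$

Under Smale's transversality condition, and for metrics adapted to the Morse function, Harvey and Lawson~\cite{HL} proved that $C_{\psi_1,\psi_2}(t)$ converges as $t\to+\infty$. The limit involves the currents of integration on the stable and unstable manifolds studied by Laudenbach~\cite{Lau}. Minervini~\cite{Mi} removed the restriction on the metric. Frenkel, Losev and Nekrasov~\cite{FLN} computed the following terms on the sphere, and Dang and Rivi\`ere~\cite{DR} obtained the expansion to all orders for every smoothly linearizable Morse-Smale gradient flow.

The proof of~\cite{DR} is spectral. It analyzes the lifted flow on $T^*M$, constructs an escape function and anisotropic Sobolev spaces in the manner of Faure and Sj\"ostrand~\cite{FS}, and determines the eigenvalues and eigencurrents of the generator by means of wave front sets. The later treatments that we know of also rest on anisotropic spaces. They cover Morse-Smale flows with closed orbits~\cite{DR1,DR2}, $\cC^1$-linearizable gradient flows~\cite{DRW} and Axiom~A flows~\cite{Me,JT}. On surfaces, exponential convergence to the limit was recently obtained with weighted Lebesgue spaces~\cite{CDGRT}. The purpose of this article is to derive the whole of the main theorem of~\cite{DR} from calculus in finite dimension.

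\section{Statement of the main results}

\subsection{Dynamical framework}
The setting is that of~\cite{DR}. Let $f$ be a smooth Morse function on $M$ with distinct critical values, let $V$ be its gradient for a smooth metric $g$, and let $\varphi^t$ be the flow of $V$. If $a\in\Crit(f)$ has index $r$, the eigenvalues
$$\chi_1(a)\leq\dots\leq\chi_r(a)<0<\chi_{r+1}(a)\leq\dots\leq\chi_n(a)$$
of the linear part of $V$ at $a$ are its \textbf{Lyapunov exponents}. The stable and unstable manifolds $W^s(a)$ and $W^u(a)$ have dimensions $r$ and $n-r$. The flow is \textbf{Morse-Smale} if $W^u(a)$ is transverse to $W^s(b)$ for all $a,b$. We call $(f,g)$ a \textbf{smooth Morse pair} if $V$ is linear in some $\cC^\infty$ chart around each critical point.

We write $\IN=\{0,1,\dots\}$ and $\alpha.|\chi(a)|=\sum_j\alpha_j|\chi_j(a)|$ for $\alpha\in\IN^n$. A degree $0\leq k\leq n$ is fixed throughout. The forms $\psi_1$ and $\psi_2$ always belong to $\Omega^k(M)$ and $\Omega^{n-k}(M)$, and $\mathcal{D}^{\prime,k}(M)$ is the dual of $\Omega^{n-k}(M)$. For $a$ of index $r$, we set
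\begin{equation}\label{e:mult}
m_a(\alpha):=\#\big\{H\subset\{1,\dots,n\}:\ |H|=k,\ \alpha_j\geq1\text{ for all }j\in H\triangle\{1,\dots,r\}\big\},
\end{equation}
where $\triangle$ is the symmetric difference.

\subsection{Correlation function}
Our goal is the following statement, which is~\cite[Th.~2.1]{DR} together with the exact value of the ranks found there.

\begin{theo}[Dang--Rivi\`ere]\label{t:main}
Suppose that $\varphi^t$ is Morse-Smale and that the family of all its Lyapunov exponents is rationally independent. There are continuous linear operators $\pi^{(\alpha)}_{a,k}:\Omega^k(M)\to\mathcal{D}^{\prime,k}(M)$, indexed by $a\in\Crit(f)$ and $\alpha\in\IN^n$, such that for all $\Lambda>0$, all $\psi_1,\psi_2$ and all $t\geq0$,
$$C_{\psi_1,\psi_2}(t)=\sum_{a\in\Crit(f)}\ \sum_{\alpha.|\chi(a)|<\Lambda}e^{-t\alpha.|\chi(a)|}\int_M\pi^{(\alpha)}_{a,k}(\psi_1)\wedge\psi_2+\cO_{\psi_1,\psi_2,\Lambda}(e^{-\Lambda t}).$$
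The currents $\pi^{(\alpha)}_{a,k}(\psi_1)$ are supported in $\overline{W^u(a)}$, and $\pi^{(\alpha)}_{a,k}$ has rank $m_a(\alpha)$. In particular, this rank is at most $2^n$, it equals $\delta_{k,\operatorname{ind}(a)}$ for $\alpha=0$, and it equals $\binom nk$ when no $\alpha_j$ vanishes.
\end{theo}

The same argument gives the leading term without rational independence~\cite[Th.~2.2]{DR}.

\begin{theo}[Dang--Rivi\`ere]\label{t:leading}
Suppose that $(f,g)$ is a smooth Morse pair and that $\varphi^t$ is Morse-Smale. To each critical point $a$ of index $k$ one can attach currents $U_a\in\mathcal{D}^{\prime,k}(M)$ and $S_a\in\mathcal{D}^{\prime,n-k}(M)$, with supports exactly $\overline{W^u(a)}$ and $\overline{W^s(a)}$, such that for $0<\Lambda<\min_{j,b}|\chi_j(b)|$ and $t\geq0$,
$$C_{\psi_1,\psi_2}(t)=\sum_{\operatorname{ind}(a)=k}\int_M\psi_1\wedge S_a\int_MU_a\wedge\psi_2+\cO_{\psi_1,\psi_2,\Lambda}(e^{-\Lambda t}).$$
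\end{theo}

The topological applications of~\cite{DR} and its results on anisotropic spaces are not discussed here.

\subsection{About the proof}
An orbit segment which spends a time $t$ near a critical point $a$ goes from $(x,s''y)$ to $(s'x,y)$ in linear coordinates, where $s=(s',s'')=(e^{-t|\chi_j(a)|})_j$. These formulas still make sense at $s=0$. An orbit which passes several critical points is a chain of such segments, subject to matching equations. When all the parameters $s$ vanish, these equations describe intersections $W^u(a)\cap W^s(b)$, so they have maximal rank. Integrals over their solutions are therefore smooth in the parameters, and this gives the expansion.

To identify the coefficients, we take a Laplace transform with one variable for each critical point. The residue in one variable is given by the linear model as long as the other variables have large real parts. Its rank and its support are then known everywhere by analytic continuation.

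Several ingredients have a history. Describing an orbit by its initial stable and final unstable coordinates is Shilnikov's boundary value method, which Minervini~\cite{Mi} used for the leading term. Transverse matching of local orbit segments is how Burghelea--Haller~\cite{BH} and Wehrheim~\cite{We} construct smooth compactified spaces of trajectories for locally Euclidean metrics. At a single critical point, the idea of treating the $s_j$ as independent variables is in~\cite[\S5.1]{DR}, and the expansion of the linear model is known~\cite[Ch.~3--4]{FT}. The use of several Laplace variables is modelled on Speer's analytic renormalization~\cite{Sp}. What we add is the combination of Propositions~\ref{p:cut} and~\ref{p:regular} with the residue argument of section~\ref{s:proof}.

No result of these works is used. Besides textbook material, we only need the Sternberg--Chen theorem, which provides the linear charts, as it does in~\cite{DR}.

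\subsection{Organization of the article}
Section~\ref{s:local} describes the passage of one critical value. Section~\ref{s:global} assembles these passages. Section~\ref{s:expansion} derives the asymptotic expansion, and section~\ref{s:proof} identifies its coefficients.

\section{Gradient flows near a critical value}\label{s:local}

We set $T^t:=\varphi^{-t*}$ and $\la u,v\ra:=\int_Mu\wedge v$. Thus $\supp T^tu=\varphi^t(\supp u)$ and $\la T^tu,v\ra=\la u,T^{-t}v\ra$. By the group law, the norm of $T^t$ on forms of class $\cC^N$ grows at most exponentially in $|t|$, for each $N$. Recall that $f$ increases strictly along nonconstant orbits, and that every orbit converges to a critical point in each direction of time.

\subsection{Adapted coordinates}

\begin{theo}[Sternberg--Chen~\cite{St,Ch}]\label{t:SC}
Let a $\cC^\infty$ vector field vanish at $0\in\IR^n$, and let its linear part have real nonzero eigenvalues $\chi_j$. Suppose that $\chi_i\neq\sum_j\alpha_j\chi_j$ for all $i$ and all $\alpha\in\IN^n$ with $|\alpha|\geq2$. Then the vector field is $\cC^\infty$-conjugate to its linear part near $0$.
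\end{theo}

Hence the assumptions of Theorem~\ref{t:main} imply those of Theorem~\ref{t:leading}. \emph{From now on, we only assume that $(f,g)$ is a smooth Morse pair and that $\varphi^t$ is Morse-Smale.}

Number the critical points so that $f(a_1)<\dots<f(a_K)$. The linear part of $V$ at $a_l$ is symmetric for $g$, hence diagonalizable. After a linear change of coordinates, a neighborhood $B_l$ of $a_l$ is identified with $(-1,1)^n$ by an oriented chart in which
$$V=\sum_{j=1}^n\chi_j(a_l)w_j\partial_{w_j}.$$
We write $w=(x,y)\in\IR^r\times\IR^{n-r}$, where $r$ is the index of $a_l$. The subsets $\{y=0\}$ and $\{x=0\}$ of $B_l$ are open pieces of $W^s(a_l)$ and $W^u(a_l)$. We fix $\rho\in\cC_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ near $0$, and we use it in every chart. Finally, we set
$$s_l(t):=\big(e^{-t|\chi_j(a_l)|}\big)_{1\leq j\leq n},\qquad \cI_l:=\{\alpha.|\chi(a_l)|:\alpha\in\IN^n\},\qquad\cI:=\bigcup_l\cI_l,$$
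and
$$d_l(\lambda):=\sum_{\alpha.|\chi(a_l)|=\lambda}m_{a_l}(\alpha).$$
The set $\cI\subset[0,\infty)$ has finitely many points in each bounded interval.

\subsection{Reduction to the linear flow}
Fix $\epsilon>0$ such that $f(a_{l+1})-f(a_l)>2\epsilon$ for all $l<K$, and define
$$M_l^+:=\{f\geq f(a_{l-1})+\epsilon\},\qquad M_l^-:=\{f\leq f(a_{l+1})-\epsilon\},\qquad\Sigma_l:=M_l^+\cap M_l^-,$$
with the convention $M_1^+=M_K^-=M$. An orbit segment which starts in $M_l^+$ and ends in $M_l^-$ lies in $\Sigma_l$. The only critical point in the compact set $\Sigma_l$ is $a_l$.

For $s=(s',s'')\in\IR^r\times\IR^{n-r}$, consider the linear maps
$$P_s(x,y):=(x,s''y),\qquad Q_s(x,y):=(s'x,y),$$
where products are taken coordinatewise. They send $B_l$ into itself when $s\in[-1,1]^n$. For every $s$,
\begin{equation}\label{e:compact}
(\rho\circ P_s)(\rho\circ Q_s)\ \text{ is supported in }\ [-\tfrac12,\tfrac12]^n.
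\end{equation}
For $s\in(0,1]^n$ and $u\in\Omega^k(M)$, let $E_l(s)u:=\rho\,(P_sQ_s^{-1})^*(\rho u)$, computed in $\IR^n$ and extended by zero to $M$. By~\eqref{e:compact},
\begin{equation}\label{e:E}
\supp E_l(s)u\subset Q_s(B_l),\qquad Q_s^*(E_l(s)u)=(\rho\circ P_s)(\rho\circ Q_s)\,P_s^*u\quad\text{on }B_l.
\end{equation}

\begin{lemm}\label{l:linear}
There is $\tau>0$ such that, for every $l$, every $t\geq2\tau$ and every $u$ supported in $M_l^+$,
$$T^tu=T^\tau E_l(s_l(t-2\tau))\,T^\tau u\quad\text{on }M_l^-.$$
\end{lemm}

\begin{proof}
A full orbit contained in $\Sigma_l$ tends to $a_l$ at both ends, so it is constant. The compact sets $\{p:\varphi^{[-\tau,\tau]}(p)\subset\Sigma_l\}$ thus decrease to $\{a_l\}$ as $\tau\to\infty$. Choose $\tau$ so large that they lie in the subset $\{\rho=1\}$ of $B_l$, for every $l$.

Let $t'=t-2\tau$ and $s=s_l(t')$, so that $P_sQ_s^{-1}$ is the linear flow at time $-t'$. Each coordinate is monotone along the linear flow. A linear orbit segment with both ends in $B_l$ therefore stays in $B_l$ and is an orbit segment of $V$. It follows that $E_l(s)=\eta\,T^{t'}$, where the function $\eta=\rho\cdot(\rho\circ P_sQ_s^{-1})$ equals $1$ at each point whose backward orbit of length $t'$ stays in $\{\rho=1\}$.

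The right-hand side of the lemma is thus $(\eta\circ\varphi^{-\tau})T^tu$. If $T^tu$ is nonzero at $p\in M_l^-$, then $\varphi^{[-t,0]}(p)\subset\Sigma_l$. Hence $\varphi^{[-t+\tau,-\tau]}(p)\subset\{\rho=1\}$, and $\eta(\varphi^{-\tau}(p))=1$.
\end{proof}

\subsection{Local expansion}
We write $h(t)\sim\sum_\lambda c_\lambda e^{-\lambda t}$ if, for each $\Lambda$, the sum over $\lambda<\Lambda$ approximates $h(t)$ up to $\cO(e^{-\Lambda t})$ as $t\to+\infty$. The coefficients are then unique.

\begin{lemm}\label{l:local}
For $\lambda\in\cI_l$ and $1\leq\mu\leq d_l(\lambda)$, there are continuous linear forms $S^\mu_{l,\lambda}$ on $\Omega^k(M)$ and $U^\mu_{l,\lambda}$ on $\Omega^{n-k}(M)$, supported in compact subsets of $W^s(a_l)$ and $W^u(a_l)$ respectively, such that
$$\la T^tu,v\ra\sim\sum_{\lambda\in\cI_l}e^{-\lambda t}\sum_{\mu=1}^{d_l(\lambda)}S^\mu_{l,\lambda}(u)\,U^\mu_{l,\lambda}(v)$$
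whenever $\supp u\subset M_l^+$ and $\supp v\subset M_l^-$. Each of the families $(S^\mu_{l,\lambda})_\mu$ and $(U^\mu_{l,\lambda})_\mu$ is linearly independent in every neighborhood of $a_l$.
\end{lemm}

\begin{proof}
In the chart, write
$$\rho T^\tau u=\sum_{|H|=k}u_H\,dw_H,\qquad\rho T^{-\tau}v=\sum_{|H|=k}v_H\star dw_H,$$
where $\star dw_H=\pm dw_{H^c}$ is normalized by $dw_H\wedge\star dw_H=dw_1\wedge\dots\wedge dw_n$. Let $e_H\in\{0,1\}^n$ be the indicator vector of $H\triangle\{1,\dots,r\}$. With $s=s_l(t-2\tau)$, Lemma~\ref{l:linear} and~\eqref{e:E} give
$$\la T^tu,v\ra=\int_{B_l} P_s^*(\rho T^\tau u)\wedge Q_s^*(\rho T^{-\tau}v)=\sum_{|H|=k}s^{e_H}\int_{B_l} u_H(x,s''y)\,v_H(s'x,y)\,dx\,dy.$$
The last expression is smooth in $s\in\IR^n$. Its Taylor series at $0$ is
\begin{equation}\label{e:taylor}
\sum_{|H|=k}\ \sum_{\gamma=(\gamma',\gamma'')\in\IN^n}\frac{s^{e_H+\gamma}}{\gamma!}\left(\int x^{\gamma'}\partial_y^{\gamma''}u_H(x,0)\,dx\right)\left(\int y^{\gamma''}\partial_x^{\gamma'}v_H(0,y)\,dy\right).
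\end{equation}
By~\eqref{e:mult}, there are $d_l(\lambda)$ pairs $(H,\gamma)$ with $(e_H+\gamma).|\chi(a_l)|=\lambda$. For each of them, we let $S^\mu_{l,\lambda}(u)$ be the first integral multiplied by $e^{2\tau\lambda}/\gamma!$, and $U^\mu_{l,\lambda}(v)$ the second integral. This gives the expansion and the supports.

Different sets $H$ involve different components of the forms. For fixed $H$, the distributions $x^{\gamma'}\partial_y^{\gamma''}\delta(y)$ are linearly independent in every neighborhood of $0$, and so are the $y^{\gamma''}\partial_x^{\gamma'}\delta(x)$. As $\varphi^{\pm\tau}$ fixes $a_l$ and $\rho=1$ near $a_l$, the last assertion follows.
\end{proof}

\section{Decomposition of the correlation function}\label{s:global}

\subsection{Cutting the orbits}
For $1\leq l<K$, choose $h_l\in\cC^\infty(M)$ with
$$h_l=0\ \text{ on }\{f\leq f(a_l)+\epsilon\},\qquad h_l=1\ \text{ on }\{f\geq f(a_{l+1})-\epsilon\}.$$
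Set $h_0=1$, $h_K=0$ and $\beta_l=V(h_l)$. Then
\begin{equation}\label{e:supports}
h_{l-1},\ \beta_{l-1}\ \text{are supported in }M_l^+,\qquad 1-h_l,\ \beta_l\ \text{are supported in }M_l^-.
\end{equation}
For $1\leq i\leq j\leq K$, we define
$$I_{ij}(t_i,\dots,t_j):=\big\la(1-h_j)\,T^{t_j}\beta_{j-1}T^{t_{j-1}}\cdots\beta_i\,T^{t_i}h_{i-1}\psi_1,\ \psi_2\big\ra.$$
In particular, $I_{ii}(t)=\la(1-h_i)T^th_{i-1}\psi_1,\psi_2\ra$. The orbits which contribute to $I_{ij}$ spend the times $t_i,\dots,t_j$ successively in $\Sigma_i,\dots,\Sigma_j$.

\begin{prop}\label{p:cut}
For every $t\geq0$,
$$C_{\psi_1,\psi_2}(t)=\sum_{i\leq j}\ \int_{t_i+\dots+t_j=t}I_{ij}(t_i,\dots,t_j)\,dt_{i+1}\cdots dt_j,$$
where all times are nonnegative, and where the integral means $I_{ii}(t)$ if $i=j$.
\end{prop}

\begin{proof}
For $\operatorname{Re}z$ large, let $R=\int_0^\infty e^{-zt}T^tdt$, acting on continuous forms. One has
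$$h_lT^t-T^th_l=(h_l-h_l\circ\varphi^{-t})T^t=\int_0^tT^{t'}\beta_lT^{t-t'}dt'.$$
Hence $h_lR-Rh_l=R\beta_lR$, that is, $R(1-h_l)=(1-h_l)R+R\beta_lR$. Multiply on the right by $h_{l-1}$ or by $\beta_{l-1}$. Since $h_lh_{l-1}=h_l$ and $h_l\beta_{l-1}=0$, we get
\begin{align*}
R(h_{l-1}-h_l)&=(1-h_l)Rh_{l-1}+R\beta_lRh_{l-1},\\
R\beta_{l-1}&=(1-h_l)R\beta_{l-1}+R\beta_lR\beta_{l-1}.
\end{align*}
Start from the first identity with $l=i$, and substitute the second one with $l=i+1,\dots,K$ in the last term. As $\beta_K=0$, this gives
$$R(h_{i-1}-h_i)=\sum_{j\geq i}(1-h_j)R\beta_{j-1}R\cdots\beta_iRh_{i-1}.$$
The left-hand sides add up to $R$. The two sides of the proposition are thus continuous, exponentially bounded functions with the same Laplace transform.
\end{proof}

\subsection{Smoothness at infinite times}

\begin{defi}
Let $L\subset\{1,\dots,K\}$. For $\bt\in[0,\infty)^L$, write $\bs(\bt)=(s_l(t_l))_{l\in L}$. A function $I$ on $[0,\infty)^L$ is \textbf{regular} if $I(\bt)=F(\bs(\bt))$ for some $F\in\cC^\infty((\IR^n)^L)$.
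\end{defi}

The next proposition is the main step of the proof.

\begin{prop}\label{p:regular}
Each function $I_{ij}$ is regular, and $F$ can be chosen to depend bilinearly and continuously on $(\psi_1,\psi_2)$ in the $\cC^\infty$ topologies.
\end{prop}

\begin{proof}
Let $L=\{i,\dots,j\}$. With $s_l(\infty)=0$, the map $\bs$ is a homeomorphism from $[0,\infty]^L$ onto a compact subset of $(\IR^n)^L$. By a partition of unity, it suffices to construct $F$ near $\bs(\bt^0)$ for each $\bt^0\in[0,\infty]^L$.

Let $l_1<\dots<l_m$ be the indices $l$ with $t_l^0=\infty$, and let $\bt'$ denote the remaining times. Near $\bs(\bt^0)$, each of these remaining times is a smooth function of $s_l$, namely a multiple of the logarithm of its first coordinate. Since $I_{ij}$ is smooth on $\IR^L$, we are done if $m=0$. Assume that $m\geq1$.

By~\eqref{e:supports}, Lemma~\ref{l:linear} applies to each factor $T^{t_{l_\nu}}$ for $\bt$ near $\bt^0$. Grouping the other factors, we obtain
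\begin{equation}\label{e:chain}
I_{ij}(\bt)=\big\la E_{l_m}(\sigma_m)\,\eta_{m-1}T^{\theta_{m-1}}\cdots E_{l_2}(\sigma_2)\,\eta_1T^{\theta_1}E_{l_1}(\sigma_1)u,\ v\big\ra.
\end{equation}
Here $\sigma_\nu=s_{l_\nu}(t_{l_\nu}-2\tau)$ is a linear function of $s_{l_\nu}(t_{l_\nu})$. The numbers $\theta_\nu$, the functions $\eta_\nu$ and the forms $u,v$ depend only on $\bt'$, and smoothly so. We now regard $\sigma=(\sigma_1,\dots,\sigma_m)\in(0,1)^{nm}$ as a free variable. We must show that the right-hand side of~\eqref{e:chain} extends smoothly to a neighborhood of $(\sigma,\bt')=(0,\bt^{0\prime})$.

\smallskip
\emph{Step 1: an integral over chains of orbit segments.}
Let $\mathbf B=B_{l_1}\times\dots\times B_{l_m}$, with points $(x^\nu,y^\nu)_{1\leq\nu\leq m}$. For $\sigma\in(-1,1)^{nm}$, define maps $p_\nu,q_\nu:\mathbf B\to B_{l_\nu}\subset M$ by
$$p_\nu=P_{\sigma_\nu}(x^\nu,y^\nu),\qquad q_\nu=Q_{\sigma_\nu}(x^\nu,y^\nu).$$
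Let $Z=Z(\sigma,\bt')\subset\mathbf B$ be the set of solutions of
\begin{equation}\label{e:match}
\varphi^{\theta_\nu}(q_\nu)=p_{\nu+1},\qquad1\leq\nu<m,
\end{equation}
and consider the $n$-form on $\mathbf B$ given by
$$\omega:=\prod_{\nu=1}^m\rho(p_\nu)\rho(q_\nu)\prod_{\nu=1}^{m-1}\eta_\nu(p_{\nu+1})\ p_1^*u\wedge q_m^*v.$$
It depends smoothly on $(\sigma,\bt')$, including at $\sigma=0$. By~\eqref{e:compact}, it is supported in the fixed compact set $[-\frac12,\frac12]^{nm}$.

Suppose that $\sigma\in(0,1)^{nm}$. The maps $P_{\sigma_\nu}$ and $Q_{\sigma_\nu}$ are then open embeddings, and~\eqref{e:match} determines all the $(x^\nu,y^\nu)$ successively from $q_m$. So $q_m$ is a diffeomorphism from $Z$ onto an open subset of $M$, and we use it to orient $Z$. Applying~\eqref{e:E} $m$ times, we see that the $n$-form integrated in~\eqref{e:chain} vanishes outside $q_m(Z)$, and that its pull-back to $Z$ by $q_m$ is $\omega|_Z$. The right-hand side of~\eqref{e:chain} is therefore $\int_Z\omega$.

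\smallskip
\emph{Step 2: transversality.}
At $\sigma=0$, the equations~\eqref{e:match} become
$$\varphi^{\theta_\nu}(0,y^\nu)=(x^{\nu+1},0),\qquad1\leq\nu<m.$$
The two sides parametrize open pieces of $W^u(a_{l_\nu})$ and $W^s(a_{l_{\nu+1}})$. By the Morse-Smale condition, their difference in the chart $B_{l_{\nu+1}}$ has a surjective differential in $(y^\nu,x^{\nu+1})$ at every solution. \emph{No variable occurs in two of these equations.} The whole system thus has maximal rank $n(m-1)$ at every point of $Z(0,\bt^{0\prime})$.

\smallskip
\emph{Step 3: conclusion.}
By compactness and the implicit function theorem, there are a cube $\mathcal N$ centered at $(0,\bt^{0\prime})$ and a finite cover of $[-\frac12,\frac12]^{nm}$ by open sets $O\subset\mathbf B$, each of one of two types. Either $Z\cap O$ is empty for all $(\sigma,\bt')\in\mathcal N$, or $O$ is a product of two balls and $Z\cap O$ is a graph over the first ball $D\subset\IR^n$. In the latter case, the graph map $\Gamma:D\to Z\cap O$ depends smoothly on $(\sigma,\bt')\in\mathcal N$.

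Take functions $\kappa_O\in\cC_c^\infty(O)$ whose sum is $1$ on $[-\frac12,\frac12]^{nm}$. On the part $\mathcal N_+$ of $\mathcal N$ where all entries of $\sigma$ are positive,
$$\int_Z\omega=\sum_O\pm\int_D\Gamma^*(\kappa_O\,\omega),$$
the sum being over the sets of the second type. The sign is that of the Jacobian of $q_m\circ\Gamma$. By Step~1, this Jacobian does not vanish on the connected set $D\times\mathcal N_+$, so the sign is constant. Each integrand is smooth on $D\times\mathcal N$ and supported in a fixed compact subset of $D$. The right-hand side is therefore smooth on $\mathcal N$.

None of our choices depends on $\psi_1$ or $\psi_2$. These forms enter only through $u$ and $v$, linearly and continuously, which proves the last assertion.
\end{proof}

\section{Asymptotic expansions}\label{s:expansion}

The Laplace transform of a function $I$ on $[0,\infty)^L$ is $\widehat I(\bz):=\int e^{-\sum_lz_lt_l}I(\bt)\,d\bt$. If $L$ is empty, $I$ is a constant and $\widehat I=I$.

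\begin{lemm}\label{l:expansion}
Let $I=F\circ\bs$ be a regular function on $[0,\infty)^L$, with $L\neq\emptyset$, and let $\Lambda>0$ with $\Lambda\notin\cI$.
\begin{enumerate}
\item For $l\in L$, one has $I\sim\sum_{\lambda\in\cI_l}e^{-\lambda t_l}I^{l,\lambda}$ as $t_l\to+\infty$, uniformly in the other times. The coefficients $I^{l,\lambda}$ are regular functions of these other times.
\item The function
$$\widehat I(\bz)\prod_{l\in L}\ \prod_{\lambda\in\cI_l,\,\lambda<\Lambda}(z_l+\lambda)$$
extends holomorphically to $\{\operatorname{Re}z_l>-\Lambda\text{ for all }l\}$. The extension depends continuously on $F$, locally uniformly in $\bz$. Thus $\widehat I$ is meromorphic on $\IC^L$, and its residue along $z_l=-\lambda$ is $\widehat{I^{l,\lambda}}$.
\item The integral of $I$ over the simplex $\{\sum_lt_l=t\}$ has the form
\begin{equation}\label{e:exppoly}
\sum_{\lambda\in\cI,\,\lambda<\Lambda}c_\lambda(t)e^{-\lambda t}+\cO(e^{-\Lambda t}),\qquad t\geq0,
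\end{equation}
where the $c_\lambda$ are polynomials.
\end{enumerate}
\end{lemm}

\begin{proof}
Point (1) is Taylor's formula for $F$ in the variable $s_l$. Next, choose an integer $N$ with $N\min_{j,a}|\chi_j(a)|>\Lambda$. Applying Taylor's formula with integral remainder in each $s_l$ in turn, we write $F$ as a finite sum of terms $\tilde F(\bs)\prod_ls_l^{\alpha_l}$. Here $\alpha_l\in\IN^n$ satisfies $|\alpha_l|\leq N$, and $\tilde F$ is smooth and independent of $s_l$ whenever $|\alpha_l|<N$. Hence $I$ is a finite sum of terms
\begin{equation}\label{e:term}
b(\bt)\prod_{l\in L}e^{-\lambda_lt_l},\qquad\lambda_l\in\cI_l,
\end{equation}
where $b$ is continuous, bounded by a seminorm of $F$, and independent of $t_l$ whenever $\lambda_l<\Lambda$.

In the Laplace transform of~\eqref{e:term}, each variable with $\lambda_l<\Lambda$ gives a factor $(z_l+\lambda_l)^{-1}$. The integral over the other variables converges for $\operatorname{Re}z_l>-\Lambda$. This gives the extension in (2). The formula for the residue follows from (1) when the other variables have positive real parts, and in general by analytic continuation.

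The integral of~\eqref{e:term} over the simplex is a convolution on $[0,\infty)$. Each $\lambda_l<\Lambda$ gives a factor $e^{-\lambda_lt}$. The other variables, if there are any, have $\lambda_l>\Lambda$ and together give one factor which is $\cO(e^{-\Lambda t})$. It remains to check that convolution with $e^{-\lambda t}$, for $\lambda\in\cI$ and $\lambda<\Lambda$, preserves the form~\eqref{e:exppoly}. For the terms of the sum, this is an explicit integration. For a remainder $h=\cO(e^{-\Lambda t})$,
$$\int_0^te^{-\lambda(t-t')}h(t')\,dt'=e^{-\lambda t}\int_0^\infty e^{\lambda t'}h(t')\,dt'+\cO(e^{-\Lambda t}).$$
This proves (3).
\end{proof}

Combining this lemma with Propositions~\ref{p:cut} and~\ref{p:regular}, we obtain, for every positive $\Lambda\notin\cI$,
\begin{equation}\label{e:expansion}
C_{\psi_1,\psi_2}(t)=\sum_{\lambda\in\cI,\,\lambda<\Lambda}c_\lambda(t)e^{-\lambda t}+\cO_{\psi_1,\psi_2,\Lambda}(e^{-\Lambda t}).
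\end{equation}
The Laplace transform of $c_\lambda(t)e^{-\lambda t}$ is the polar part of $\widehat C_{\psi_1,\psi_2}$ at $-\lambda$. In particular, the polynomial $c_\lambda$ does not depend on $\Lambda$. Moreover,
\begin{equation}\label{e:G}
\widehat C_{\psi_1,\psi_2}(z)=G(z,\dots,z),\qquad\text{where}\quad G(z_1,\dots,z_K):=\sum_{i\leq j}\widehat{I_{ij}}(z_i,\dots,z_j).
\end{equation}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:leading}}\label{s:proof}

\subsection{Residues}
Let $G^{l,\lambda}$ be the residue of $G$ along $z_l=-\lambda$; it is zero if $\lambda\notin\cI_l$. It is a bilinear form in $(\psi_1,\psi_2)$, which is holomorphic in the other variables on the connected set $\prod_{l'\neq l}(\IC\setminus(-\cI_{l'}))$.

For $i\leq l\leq j$, we have $I_{ij}=\la T^{t_l}u_i,v_j\ra$, where
$$u_i:=\beta_{l-1}T^{t_{l-1}}\cdots\beta_iT^{t_i}h_{i-1}\psi_1,\qquad v_j:=\beta_lT^{-t_{l+1}}\cdots\beta_{j-1}T^{-t_j}(1-h_j)\psi_2.$$
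In the extreme cases, this means $u_l=h_{l-1}\psi_1$ and $v_l=(1-h_l)\psi_2$. By~\eqref{e:supports} and Lemma~\ref{l:local},
\begin{equation}\label{e:coefficient}
I_{ij}^{l,\lambda}=\sum_{\mu=1}^{d_l(\lambda)}S^\mu_{l,\lambda}(u_i)\,U^\mu_{l,\lambda}(v_j).
\end{equation}

\begin{lemm}\label{l:residue}
At every point of its domain, the bilinear form $G^{l,\lambda}$ has the following properties:
\begin{enumerate}
\item[(a)] its rank is at most $d_l(\lambda)$;
\item[(b)] it vanishes if $\supp\psi_1\cap W^s(a_l)=\emptyset$ or if $\supp\psi_2\cap W^u(a_l)=\emptyset$;
\item[(c)] it equals $\sum_\mu S^\mu_{l,\lambda}(\psi_1)U^\mu_{l,\lambda}(\psi_2)$ if $\psi_1$ and $\psi_2$ are supported in $\{|f-f(a_l)|<\epsilon\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Each property expresses the vanishing of certain holomorphic functions. For (a), these are the determinants of size $d_l(\lambda)+1$ obtained by evaluating $G^{l,\lambda}$ on two families of test forms. We may therefore assume that all the variables have large real parts.

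The linear forms in~\eqref{e:coefficient} have finite order, so both factors grow at most exponentially in the times, at a rate independent of $\psi_1,\psi_2$. They also involve disjoint sets of times. Lemma~\ref{l:expansion}(2) thus gives
$$G^{l,\lambda}=\sum_{\mu=1}^{d_l(\lambda)}\Big(\sum_{i\leq l}\widehat{S^\mu_{l,\lambda}(u_i)}\Big)\Big(\sum_{j\geq l}\widehat{U^\mu_{l,\lambda}(v_j)}\Big).$$
The first factor is linear in $\psi_1$ and the second in $\psi_2$, whence (a). The form $u_i$ is supported in a forward image of $\supp\psi_1$ under the flow, and $v_j$ in a backward image of $\supp\psi_2$. This gives (b). It also gives (c): the function $\beta_{l-1}$ vanishes on $\{f>f(a_l)-\epsilon\}$ and $\beta_l$ vanishes on $\{f<f(a_l)+\epsilon\}$, so only $u_l=\psi_1$ and $v_l=\psi_2$ can be nonzero.
\end{proof}

\begin{lemm}\label{l:double}
If $l<l'$ and $W^u(a_l)\cap W^s(a_{l'})=\emptyset$, then all residues of $G^{l,\lambda}$ in the variable $z_{l'}$ vanish.
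\end{lemm}

\begin{proof}
Let $i\leq l<l'\leq j$, and fix all times other than $t_{l'}$ in~\eqref{e:coefficient}. By Lemma~\ref{l:expansion}(2), it suffices to show that $I_{ij}^{l,\lambda}$ vanishes for large $t_{l'}$. Let $X\subset W^u(a_l)$ be the union of the supports of the $U^\mu_{l,\lambda}$, and let $\theta=t_{l+1}+\dots+t_{l'-1}$. The compact sets
$$X_t:=\{p\in X:\ \varphi^{[\theta,\theta+t]}(p)\subset\Sigma_{l'}\}$$
decrease to a subset of $W^u(a_l)\cap W^s(a_{l'})$, so they are empty for large $t$. By~\eqref{e:supports}, $X\cap\supp v_j\subset X_{t_{l'}}$. Hence $U^\mu_{l,\lambda}(v_j)=0$ for large $t_{l'}$.
\end{proof}

\subsection{Absence of polynomial factors}

\begin{prop}\label{p:simple}
Let $\lambda\in\cI$. Suppose that no orbit joins two distinct points of the set $\{a_l:d_l(\lambda)>0\}$. Then the polynomial $c_\lambda$ in~\eqref{e:expansion} is constant, and
$$c_\lambda=\sum_{l=1}^K\Pi_{l,\lambda}(\psi_1,\psi_2),$$
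where $\Pi_{l,\lambda}$ is a continuous bilinear form of rank exactly $d_l(\lambda)$ with properties {\rm(b)} and {\rm(c)} of Lemma~\ref{l:residue}.
\end{prop}

\begin{proof}
Set $\zeta_l=z_l+\lambda$. By Lemma~\ref{l:expansion}(2), $\zeta_1\cdots\zeta_KG$ is holomorphic near $\zeta=0$. So $G$ has a Laurent series there, with all exponents at least $-1$.

No monomial of this series has two negative exponents. Indeed, if $d_l(\lambda)=0$, then $G^{l,\lambda}=0$ by (a), and $\zeta_l^{-1}$ does not occur at all. If $d_l(\lambda)$ and $d_{l'}(\lambda)$ are both positive, with $l<l'$, Lemma~\ref{l:double} shows that $\zeta_l^{-1}$ and $\zeta_{l'}^{-1}$ do not occur together.

Consequently, each $G^{l,\lambda}$ is holomorphic near $\zeta=0$, and so is $G-\sum_l\zeta_l^{-1}G^{l,\lambda}$. Let $\Pi_{l,\lambda}$ be the value of $G^{l,\lambda}$ at $\zeta=0$. By~\eqref{e:G},
$$\widehat C_{\psi_1,\psi_2}(z)=\frac1{z+\lambda}\sum_l\Pi_{l,\lambda}(\psi_1,\psi_2)+\cO(1)\qquad\text{as }z\to-\lambda,$$
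which gives the formula for $c_\lambda$.

As a Laurent coefficient of $G$, the form $\Pi_{l,\lambda}$ is a Cauchy integral over a small torus. It is therefore continuous, by Proposition~\ref{p:regular} and Lemma~\ref{l:expansion}(2). Properties (a), (b) and (c) pass to the limit $\zeta\to0$. Finally, (c) and the linear independence in Lemma~\ref{l:local} show that the rank is at least $d_l(\lambda)$.
\end{proof}

The assumption of Proposition~\ref{p:simple} always holds for $\lambda=0$. Indeed, $d_l(0)$ equals $1$ if $a_l$ has index $k$, and $0$ otherwise. If $a$ and $b$ both have index $k$, the transverse intersection $W^u(a)\cap W^s(b)$ has dimension $0$, so it contains no nonconstant orbit.

\subsection{Proof of Theorem~\ref{t:main}}
By rational independence, a nonzero $\lambda\in\cI$ equals $\alpha.|\chi(a_l)|$ for exactly one pair $(l,\alpha)$. Proposition~\ref{p:simple} therefore applies to every $\lambda\in\cI$, and $d_l(\alpha.|\chi(a_l)|)=m_{a_l}(\alpha)$ for all $l$ and $\alpha$. Define
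$$\int_M\pi^{(\alpha)}_{a_l,k}(\psi_1)\wedge\psi_2:=\Pi_{l,\,\alpha.|\chi(a_l)|}(\psi_1,\psi_2).$$
This operator is continuous and has rank $m_{a_l}(\alpha)$. By (b), its values are supported in $\overline{W^u(a_l)}$. The expansion is~\eqref{e:expansion}. If $\Lambda\in\cI$, we use~\eqref{e:expansion} with a slightly larger value and absorb $c_\Lambda e^{-\Lambda t}$ in the remainder. The three particular statements on the rank can be read on~\eqref{e:mult}.\qed

\subsection{Proof of Theorem~\ref{t:leading}}
Apply Proposition~\ref{p:simple} with $\lambda=0$. The form $\Pi_{l,0}$ vanishes unless $a=a_l$ has index $k$. In that case it has rank one, so that
$$\Pi_{l,0}(\psi_1,\psi_2)=\int_M\psi_1\wedge S_a\int_MU_a\wedge\psi_2$$
for some nonzero currents $S_a$ and $U_a$. The asymptotic formula follows from~\eqref{e:expansion}. By (b), the supports of these currents lie in $\overline{W^s(a)}$ and $\overline{W^u(a)}$.

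It remains to prove the reverse inclusions. By (c) and the term $\gamma=0$, $H=\{1,\dots,k\}$ of~\eqref{e:taylor}, the support of $S_a$ contains the points $(x,0)$ close to $a$, and that of $U_a$ contains the points $(0,y)$ close to $a$. In particular, $a\in\supp S_a\subset\{f\leq f(a)\}$. Since the critical values are distinct, the $S_a$ are linearly independent.

The limit of $C_{\psi_1,\psi_2}(t)$ does not change when $\psi_2$ is replaced by $T^{t'}\psi_2$. By this linear independence, each $U_a$ is invariant under the flow. Its support is thus invariant, and contains all of $W^u(a)$. The argument for $S_a$ is symmetric.\qed

\end{document}
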